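\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\xg}{x_\gamma^{\text{obs}}}
\newcommand{\MSbar}{$\overline{\text{MS}}$}
\newcommand{\powhegbox}{\texttt{POWHEG\,BOX}}
\newcommand{\eps}{\epsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Dijet photoproduction at large \boldmath$\xg$ at NNLL+NLO accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the distribution of the observed photon momentum fraction $\xg$ in dijet photoproduction at next-to-next-to-leading logarithmic (NNLL) accuracy, matched to next-to-leading order (NLO) in QCD. Existing predictions resum the logarithms of $1-\xg$ only through leading-logarithmic parton showers. We show that for the jet definition used by ZEUS, $1-\xg$ is exactly a sum of non-negative contributions from all final-state particles, so that it factorizes like a global event shape. The new jet and soft functions are computed at one loop, and their two-loop anomalous dimension is obtained in closed form. The result is differential in the jet kinematics, retains the full dependence on the jet radius and applies to proton and nuclear targets. The calculation is analytical and performed at the parton level. It is validated by renormalization group consistency and by comparison with published two-loop results for angularities.}

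\begin{document}
\maketitle

\section{Introduction}

A quasi-real photon can produce jets in two ways. It either enters the hard scattering as a whole, or it first fluctuates into partons, one of which scatters. Beyond leading order (LO), these direct and resolved contributions mix under changes of the factorization scale~\cite{Klasen:2002xb}. Experiments therefore classify dijet events by a measurable quantity, the fraction $\xg$ of the photon momentum that is found in the two leading jets. At HERA, this variable was used to define direct- and resolved-enriched samples and to test the parton distribution functions (PDFs) of the photon~\cite{ZEUS:2001zoq,ZEUS:2007njl}. It will have the same role at the Electron-Ion Collider (EIC).

Predictions at next-to-leading order (NLO) in QCD have long been available~\cite{Klasen:1996it,Harris:1997hz,Frixione:1997ks,Aurenche:2000nc}. They cannot describe the shape of the direct peak, where logarithms of
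\begin{equation}
  \tau\equiv 1-\xg
\end{equation}
spoil the perturbative expansion, as noted, e.g., in Ref.~\cite{Aurenche:2000nc}. The present state of the art is NLO matched to parton showers (NLO+PS). It was reached in \texttt{SHERPA} by H\"oche, Krauss and Meinzinger~\cite{Hoeche:2023gme} and in the \powhegbox{} by Feike, Je\v{z}o and Klasen~\cite{Feike:2026}. It has been used in a fit of photon PDFs~\cite{Buckley:2026tbf} and was very recently extended to ultraperipheral collisions~\cite{Bothmann:2026}. The showers employed there in general guarantee only the leading logarithms (LL)~\cite{Dasgupta:2018nvj}. Ref.~\cite{Feike:2026} attributes part of its large shower corrections to migration in $\xg$, and different generators disagree on the shape of this distribution~\cite{Helenius:2024rth}. To our knowledge, no analytical resummation of $\ln\tau$ exists.

At first sight, such a resummation looks difficult. A small value of $\tau$ restricts the radiation outside the jets, and restrictions of this kind generate non-global logarithms~\cite{Dasgupta:2001sh}. However, Banfi, Dasgupta and Delenda observed for the azimuthal decorrelation of dijets that $E_T$-weighted recombination can make a jet observable global~\cite{Banfi:2008qs}. We find that the same happens for $\xg$. The methods developed for $N$-jettiness~\cite{Stewart:2010tn,Kang:2012zr,Kang:2013nha} then become applicable. The known jet and soft functions do not apply, because $\xg$ measures the width of each jet in pseudorapidity and not its mass.

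In this paper, we compute these functions and obtain the $\xg$ distribution at next-to-next-to-leading logarithmic (NNLL) accuracy. After matching, the prediction has the same fixed-order accuracy as Refs.~\cite{Hoeche:2023gme,Feike:2026}, including resolved photons, and is two logarithmic orders beyond LL. The improvement concerns this distribution, for arbitrary jet kinematics. We neither construct an event generator nor compare with data.

Sec.~\ref{sec:framework} rewrites $\xg$ as an event shape and derives its factorization. The perturbative ingredients are calculated in Sec.~\ref{sec:calc}. Sec.~\ref{sec:results} contains their validation, the matched cross section and its implications for HERA and the EIC. We conclude in Sec.~\ref{sec:conclusion}.

\section{Theoretical framework}
\label{sec:framework}

We treat the photon in the Weizs\"acker-Williams approximation, i.e.\ as real, unpolarized and collinear to the lepton, with flux $f_\gamma^{(e)}(x_{\gamma/e})$. All particles are massless, and the hadron moves in the positive $z$ direction. Jets are defined with the inclusive $k_T$ or anti-$k_T$ algorithm and a fixed radius $R<\pi/2$. We use the recombination scheme of Ref.~\cite{Ellis:1993tq}, on which the ZEUS analyses are based,
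\begin{equation}
  E_{T,J}=\sum_{k\in J}k_T\,,\qquad \eta_J=\frac{1}{E_{T,J}}\sum_{k\in J}k_T\,\eta_k\,,
  \label{eq:scheme}
\end{equation}
and likewise for the azimuth. The two leading jets $J=1,2$ define
\begin{equation}
  \xg=\frac{E_{T,1}e^{-\eta_1}+E_{T,2}e^{-\eta_2}}{2E_\gamma}\,,\qquad E_\gamma=x_{\gamma/e}E_e\,.
\end{equation}
Throughout, $a_s=\alpha_S/(4\pi)$, $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$ and $d=4-2\eps$, and we renormalize in the \MSbar{} scheme.

\subsection{\boldmath$\xg$ as an event shape}

Conservation of $E-p_z$ gives $\sum_k k_Te^{-\eta_k}=2E_\gamma$, where the sum covers the hadronic final state including the remnants. Moreover, Eq.~\eqref{eq:scheme} implies $\sum_{k\in J}k_T(\eta_k-\eta_J)=0$. Together, these relations yield the exact identity
\begin{equation}
  2E_\gamma\,\tau=\sum_{k\notin 1,2}k_Te^{-\eta_k}+\sum_{J=1,2}e^{-\eta_J}\sum_{k\in J}k_T\,\chi(\eta_k-\eta_J)\,,\qquad \chi(X)=e^{-X}-1+X\,.
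  \label{eq:identity}
\end{equation}
Since $\chi(X)>0$ for $X\neq0$, no term is negative. A cut on $\tau$ therefore restricts the radiation inside the jets as well as outside, and different emissions cannot compensate each other.

Eq.~\eqref{eq:identity} also controls the resolved contribution. If a parton takes the fraction $x_{i/\gamma}$ of the photon momentum, the remnant alone enforces $\tau\geq1-x_{i/\gamma}$. The cumulative cross section $\Sigma(\tau)$ for $\xg>1-\tau$ thus samples the photon PDFs only on an interval of length $\tau$. If these grow at most logarithmically for $x_{i/\gamma}\to1$, as their pointlike part does at each order, the resolved contribution is $\mathcal O(\tau)$ up to logarithms. The same holds for the collinear splitting $\gamma\to q\bar q$ in the direct contribution.

At leading power, we are left with the Born channels $\gamma g\to q\bar q$ and $\gamma q\to gq$, including antiquarks.\footnote{The loop-induced channel $\gamma g\to gg$ starts at relative order $\alpha_S^2$ without a logarithm and is beyond NNLL.} We label the incoming parton by $0$ and define
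\begin{equation}
  z_J=\frac{p_Te^{-\eta_J}}{2E_\gamma}\,,\qquad z_1+z_2=1\,,\qquad s_{12}=\hat s=\frac{p_T^2}{z_1z_2}\,,\qquad s_{0J}=z_J\hat s\,,
\end{equation}
with $s_{ij}=2p_i\cdot p_j$. The scattering angle is given by $\cos\theta^*=z_2-z_1$. The color space is one-dimensional. In terms of the Casimirs $C_i$ of the three partons, the dipole color factors and the total charge are
\begin{equation}
  C_{ij}=-\mathbf T_i\cdot\mathbf T_j=\tfrac12(C_i+C_j-C_k)\,,\qquad C_T=\sum_iC_i=2C_F+C_A\,.
\end{equation}

\subsection{Factorization}

We take as given the leading-power factorization of QCD into hard, collinear and soft sectors~\cite{Bauer:2001yt}, in the form used for jettiness with one incoming hadron~\cite{Kang:2012zr,Kang:2013nha}. The soft sector then couples only to Wilson lines along the three colored partons. It remains to show that $\tau$ is a sum of independent contributions from these sectors.

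By Eq.~\eqref{eq:identity}, energetic particles are confined to angles of order $\sqrt\tau$ around the hadron or a jet, and particles at wide angles must have $k_T\sim\tau p_T$. The exception is the strip $|\eta-\eta_J|\lesssim\sqrt\tau$ inside a jet. Hard wide-angle emission into this strip is suppressed by its area and gives a correction of order $\sqrt\tau$. There is no collinear sector along the photon, which carries no color.

The only coupling between sectors in Eq.~\eqref{eq:identity} arises through the jet axes. For any reference value $\eta_*$, the term of jet $J$ equals
\begin{equation}
  e^{-\eta_*}\Big[\sum_{k\in J}k_T\,\chi(\eta_k-\eta_*)-E_{T,J}\,\chi(\eta_J-\eta_*)\Big]\,,
\end{equation}
as one verifies by inserting $\chi$. We choose $\eta_*$ to be the $k_T$-weighted mean of the collinear particles alone. Soft particles displace the axis by $\eta_J-\eta_*=\mathcal O(\tau)$, so that the last term is $\mathcal O(\tau^2)$. Furthermore, the assignment of soft particles to jets depends at leading power only on the soft momenta and on the Born directions. Hence $\tau=\tau_0+\tau_1+\tau_2+\tau_s$, with
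\begin{align}
  \tau_0&=\frac{1}{Q_0^2}\sum_{k\parallel0}2p_0\cdot k\,, & Q_0^2&=\hat s\,,\label{eq:tau0}\\
  \tau_J&=\frac{1}{Q_J^2}\sum_{k\parallel J}\rho_k\,\frac{k_\perp^2}{\xi_k}\,,\qquad\rho_k=4\cos^2\varphi_k\,, & Q_J^2&=\frac{8p_T^2}{z_J}\,,\label{eq:tauJ}\\
  \tau_s&=\sum_{k\ \text{soft}}\frac{k_Te^{-\eta_k}}{2E_\gamma}\,h_k\,.\label{eq:taus}
\end{align}
Here, $\xi_k$ is the momentum fraction of a particle in its jet, $k_\perp$ is its momentum transverse to the jet, and $\varphi_k$ is its azimuth around the jet measured from the scattering plane. Eq.~\eqref{eq:tauJ} follows from $\chi(X)\simeq X^2/2$, $k_T=\xi_kp_T$ and $X=k_\perp\cos\varphi_k/k_T$. In Eq.~\eqref{eq:taus}, $h_k=1$ outside the jets, while inside jet $J$
\begin{equation}
  h_k=h(\eta_k-\eta_J)\,,\qquad h(X)=1-(1-X)e^X\,.
\end{equation}
Eq.~\eqref{eq:tau0} is the measurement that defines the standard virtuality-dependent beam function. For $\rho_k=1$, the sum in Eq.~\eqref{eq:tauJ} would be the squared jet mass. The factor of four in $\rho$ is chosen such that the azimuthal average of $\ln\rho$ vanishes.

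A Laplace transformation turns the sum over sectors into a product,
\begin{align}
  \Sigma(\tau)&=\int\frac{p_T\diff p_T\diff\eta_1\diff\eta_2}{4\pi S}\,\Theta_{\text{cuts}}\,f_\gamma^{(e)}(x_{\gamma/e})\sum_{c}\Sigma_c(\tau)\,,\label{eq:Sigma}\\
  \int_0^\infty\diff\tau\,e^{-N\tau}\,\frac{\diff\Sigma_c}{\diff\tau}&=H(\mu)\;\tilde b_0(L_0,x_{j/H},\mu)\;\tilde\jmath_1(L_1,\mu)\;\tilde\jmath_2(L_2,\mu)\;\tilde s(\bar N,\mu)\,.\label{eq:fact}
\end{align}
The sum runs over the Born channels $c$. We have defined $S=4E_eE_H$, $\bar N=Ne^{\gamma_E}$ and $L_i=\ln[Q_i^2/(\bar N\mu^2)]$. The cuts and the momentum fractions $x_{\gamma/e}$ and $x_{j/H}$ are evaluated with Born kinematics. By power counting, the corrections at each order are $\mathcal O(\sqrt\tau)$ up to logarithms. They come from the strip discussed above and from the recoil against the beam sector, which matters when cuts are placed on individual jets.

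Each factor in Eq.~\eqref{eq:fact} depends on a single scale, so that non-global logarithms are absent. The renormalization group (RG) equations read
\begin{align}
  \frac{\diff\ln H}{\diff\ln\mu}&=-2C_T\Gamma\ln\frac{\mu}{M_h}+2\sum_i\gamma^i\,,\label{eq:rgH}\\
  \frac{\diff\ln\tilde F_i}{\diff\ln\mu}&=-2C_i\Gamma L_i-2\gamma^i-a_s^2\,C_i(\gamma_s-\Delta_i)\,,\qquad\tilde F_i=\tilde b_0,\tilde\jmath_1,\tilde\jmath_2\,,\label{eq:rgJ}\\
  \frac{\diff\ln\tilde s}{\diff\ln\mu}&=-2C_T\Gamma\ln\frac{\bar N\mu}{M_s}+a_s^2\sum_iC_i(\gamma_s-\Delta_i)\,,\label{eq:rgS}
\end{align}
up to non-logarithmic terms of order $a_s^3$, with
\begin{equation}
  C_T\ln M_h=\sum_{i<j}C_{ij}\ln s_{ij}\,,\qquad C_T\ln M_s=\sum_{i<j}C_{ij}\ln\frac{Q_i^2Q_j^2}{s_{ij}}\,.
  \label{eq:scales}
\end{equation}
Eq.~\eqref{eq:rgH} is the known evolution of a three-parton amplitude~\cite{Becher:2009qa,Becher:2009th}. Eq.~\eqref{eq:rgJ} with $\Delta_i=0$ is that of the jet-mass function and of the beam function~\cite{Stewart:2010qs,Berger:2010xi}, so that $\Delta_0=0$. The cusp anomalous dimension $\Gamma$ and the quantities $\gamma^i$ and $\gamma_s$ are listed in App.~\ref{app}. The logarithmic term in Eq.~\eqref{eq:rgJ} is fixed by RG invariance and by the scaling of the measurement, which $\rho$ does not change. We show below that $\rho$ first affects the remaining term at two loops, through a constant $\Delta_1=\Delta_2\equiv\Delta$. Eq.~\eqref{eq:rgS} then follows from the $\mu$ independence of Eq.~\eqref{eq:fact}.

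The clustering algorithm enters only $\tilde s$ and thus cannot change these equations. For a single soft emission, the $k_T$ and anti-$k_T$ algorithms coincide. They first differ in the $\mathcal O(a_s^2)$ constant of $\tilde s$, which is beyond NNLL.

\section{Calculation of the perturbative ingredients}
\label{sec:calc}

NNLL accuracy requires all factors in Eq.~\eqref{eq:fact} at one loop, together with the constant $\Delta$. We repeatedly use the average of $\rho^\lambda$ over directions in $2-2\eps$ dimensions,
\begin{equation}
  \mathcal M(\lambda)=\langle\rho^\lambda\rangle=\frac{\Gamma(1+2\lambda)\,\Gamma(1-\eps)}{\Gamma(1+\lambda)\,\Gamma(1-\eps+\lambda)}=1+\zeta_2\,\lambda(\lambda+\eps)+\mathcal O(\eps^3)\quad\text{for }\lambda\sim\eps\,.
  \label{eq:M}
\end{equation}

\subsection{Hard, beam and jet functions}

The hard function follows from the virtual corrections of any NLO calculation. In the convention of the \powhegbox{}~\cite{Alioli:2010xd}, their finite part $V_{\text{fin}}$ is defined after extracting the factor $\frac{\alpha_S}{2\pi}(4\pi)^\eps/\Gamma(1-\eps)$, and their double pole is $-C_TB/\eps^2$. Since $e^{\gamma_E\eps}/\Gamma(1-\eps)=1-\pi^2\eps^2/12+\dots$, we have
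\begin{equation}
  H=B+a_s\Big(2V_{\text{fin}}+\frac{\pi^2}{6}C_TB\Big)\,.
  \label{eq:H}
\end{equation}
The direct amplitudes of Ref.~\cite{Feike:2026} can therefore be used unchanged. The Born terms $B$ and the one-loop beam functions are given in App.~\ref{app}.

At one loop, a jet contains two partons with opposite $k_\perp$ and hence with the same $\rho$. The measurement is then $\rho$ times the squared jet mass. The bare jet-mass function scales as $N^\eps$ and has the leading pole $4a_sC_J/\eps^2$. It is thus multiplied by $\mathcal M(\eps)=1+2\zeta_2\eps^2+\dots$, which leaves the poles unchanged and gives
\begin{equation}
  \tilde\jmath_J=1+a_s\Big[2C_JL_J^2-b_JL_J+c_J+\frac{4\pi^2}{3}C_J\Big]\,.
  \label{eq:jet}
\end{equation}
Here, $b_q=3C_F$, $b_g=\beta_0$, and $c_J$ is the jet-mass constant of App.~\ref{app}.

Because $\rho$ singles out a direction, the gluon jet function also has a linearly polarized part, which starts at order $a_s$. It multiplies the interference of the two gluon helicities in the hard process. At tree level, the helicity of the photon in $\gamma q\to gq$ fixes that of the gluon, so that this interference vanishes for unpolarized photons. The polarized part therefore first contributes at order $a_s^2$ without a logarithm, and we drop it.

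\subsection{Soft function}

After integration over $k_T$, one soft gluon contributes
\begin{equation}
  \tilde s^{(1)}_{\text{bare}}=\frac{2a_s}{\pi}\,(\pi e^{\gamma_E})^\eps\,\Gamma(-2\eps)\int\diff\eta\diff\Omega_{2-2\eps}\;W\left(\frac{N\mu\,e^{-\eta}}{2E_\gamma}\right)^{2\eps}h^{2\eps}\,,\qquad W=\sum_{i<j}C_{ij}w_{ij}\,.
  \label{eq:softbare}
\end{equation}
With $X_J=\eta-\eta_J$ and $Y_J=\phi-\phi_J$, the antennae $w_{ij}=k_T^2\,p_i\cdot p_j/(p_i\cdot k\;p_j\cdot k)$ are
\begin{equation}
  w_{0J}=\frac{e^{X_J}}{\cosh X_J-\cos Y_J}\,,\qquad w_{12}=\frac{1+\cosh(\eta_1-\eta_2)}{(\cosh X_1-\cos Y_1)(\cosh X_2-\cos Y_2)}\,.
\end{equation}
We write $h^{2\eps}=1+(h^{2\eps}-1)$, where the second term is confined to the jets.

The first term measures $2p_0\cdot k/\hat s$ in all directions and is scaleless for the dipoles $0J$. For the dipole $12$, we use the transverse momentum $k_t$, rapidity $y$ and azimuth $\phi'$ in its rest frame, where $2p_0\cdot k/\hat s=2z_1z_2(\cosh y-\cos\phi')\,k_t/p_T$. In terms of the vector $\boldsymbol\kappa=e^y\,\mathbf k_t/k_t$ and the unit vector $\mathbf e$ at $\phi'=0$, the angular integral is
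\begin{equation}
  \int\diff y\diff\Omega_{2-2\eps}\,(2\cosh y-2\cos\phi')^{2\eps}=\int\diff^{2-2\eps}\kappa\,\frac{|\boldsymbol\kappa-\mathbf e|^{4\eps}}{\boldsymbol\kappa^2}=\pi^{1-\eps}\,\frac{\Gamma(-\eps)^2\,\Gamma(1+\eps)}{\Gamma(-2\eps)}\,.
\end{equation}
The antenna equals 2 in this frame, and we obtain
\begin{equation}
  \frac{4a_sC_{12}}{\eps^2}\Big(1+\frac32\zeta_2\eps^2\Big)e^{2\eps\ell_{12}}\,,\qquad\ell_{12}=\ln\frac{\bar N\mu\,z_1z_2}{p_T}\,.
  \label{eq:s12}
\end{equation}

In the second term, $W\to2C_J/r^2$ and $h\to X^2/2=\rho\,r^2/8$ near jet $J$, where $r^2=X^2+Y^2$. We integrate this limit over the disc $r<R$ in $d$ dimensions. The solid angle is $2\pi^{1-\eps}/\Gamma(1-\eps)$, and the radial integral is
\begin{equation}
  \int_0^R\frac{\diff r}{r^{1+2\eps}}\Big[\Big(\frac{r^2}{8}\Big)^{2\eps}\mathcal M(2\eps)-1\Big]=\frac{1}{2\eps}\Big[\Big(\frac R8\Big)^{2\eps}\mathcal M(2\eps)+R^{-2\eps}\Big]\,.
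\end{equation}
The contribution to Eq.~\eqref{eq:softbare} is thus
\begin{equation}
  -\frac{2a_sC_J}{\eps^2}\Big(1+\frac32\zeta_2\eps^2\Big)e^{2\eps\ell_J}\Big[\Big(\frac R8\Big)^{2\eps}\mathcal M(2\eps)+R^{-2\eps}\Big]\,,\qquad\ell_J=\ln\frac{\bar N\mu\,z_J}{p_T}\,.
  \label{eq:sJ}
\end{equation}
The remainder is integrable at $r=0$ and of order $\eps$, which cancels the pole of $\Gamma(-2\eps)$. It equals $a_s\mathcal F_J$ with
\begin{equation}
  \mathcal F_J=-\frac2\pi\int_{r<R}\diff X\diff Y\Big[W\ln h(X)-\frac{2C_J}{r^2}\ln\frac{X^2}{2}\Big]\,.
  \label{eq:F}
\end{equation}
Adding these pieces and subtracting the poles, we find
\begin{equation}
\begin{split}
  \tilde s=1+a_s\Big\{&C_{12}\big(8\ell_{12}^2+\pi^2\big)+\mathcal F_1+\mathcal F_2\\
  &-\sum_{J=1,2}C_J\Big[4\Big(\ell_J+\ln\frac R8\Big)^2+4\big(\ell_J-\ln R\big)^2+3\pi^2\Big]\Big\}\,.
\end{split}
\label{eq:soft}
\end{equation}

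Eqs.~\eqref{eq:F} and~\eqref{eq:soft} are exact in $R$. To expand $\mathcal F_J$, we use $\ln h=\ln(X^2/2)+2X/3+X^2/36+\dots$ and $\langle\cos2\varphi\,\ln\rho\rangle=1$. An antenna of the form $2(1+bX+AX^2+A'Y^2)/r^2$ then contributes $\pi R^2[(A+A')\Lambda+A-A'+2b/3+1/36]$ to the integral, where $\Lambda=\ln(R^2/8)-1$. With $t=\cos\theta^*$, the coefficients $(b,A,A')$ near jet 1 are $(1,\frac5{12},\frac1{12})$ for $w_{01}$ and $(-t,\frac34t^2-\frac13,\frac13-\frac14t^2)$ for $w_{12}$, while $w_{02}\to(1+t)^2/2$. Up to terms of order $R^4\ln R$, this gives
\begin{equation}
  \mathcal F_1=-R^2\Big\{\Lambda\big[C_{01}+t^2C_{12}+(1+t)^2C_{02}\big]+\frac{37}{18}C_{01}+\Big(2t^2-\frac43t-\frac{23}{18}\Big)C_{12}\Big\}\,.
\end{equation}
$\mathcal F_2$ follows from $1\leftrightarrow2$ and $t\to-t$.

\subsection{Two-loop anomalous dimension}
\label{sec:twoloop}

The jet function does not depend on the process or on $R$. We can therefore extract $\Delta$ from the decay of a color singlet into two back-to-back partons with Casimir $C$. With light-cone components $k^\pm$ along their axis, we choose the soft measurement
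\begin{equation}
  V=\sum_k\rho_k\min(k^+,k^-)\,.
\end{equation}
It has the collinear limit~\eqref{eq:tauJ} and reduces to thrust for $\rho_k=1$. By RG invariance, its soft anomalous dimension differs from that of thrust by $-a_s^2C\Delta$ per hemisphere. Computing only the difference to a known observable is an established strategy~\cite{Banfi:2014sua,Gangal:2016kuo}, and integral representations for generic dijet observables were given in Ref.~\cite{Bell:2018vaa}. In our case, all integrals can be done analytically.

Since $V$ is additive, non-Abelian exponentiation~\cite{Gatheral:1983cz} applies, and only correlated emission contributes to $\ln\tilde s$ at two loops. For thrust, the bare exponent per hemisphere is~\cite{Kelley:2011ng}
\begin{equation}
  a_s\Big(1-\frac{\beta_0a_s}{\eps}\Big)s_1(\bar N\mu)^{2\eps}+a_s^2\,s_2(\bar N\mu)^{4\eps}\,,\qquad s_1=-\frac{2C}{\eps^2}+\dots\,,\qquad s_2=-\frac{\beta_0C}{2\eps^3}+\dots\,.
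  \label{eq:thrust}
\end{equation}
We need only the leading poles shown here.

We first consider the auxiliary measurement $V'=\rho_*\sum_k\min(k^+,k^-)$, where $\rho_*$ belongs to the emission that contributes most to the sum. The matrix elements are invariant under a common rotation of all emissions around the axis. The exponent for $V'$ therefore follows from Eq.~\eqref{eq:thrust} by replacing $N\to\rho_*N$ and averaging, i.e.\ by $s_1\to s_1\mathcal M(2\eps)$ and $s_2\to s_2\mathcal M(4\eps)$. By Eq.~\eqref{eq:M}, these factors are $1+6\zeta_2\eps^2$ and $1+20\zeta_2\eps^2$. They produce the additional pole
\begin{equation}
  a_s^2\,C\,\frac{(12-10)\,\zeta_2\beta_0}{\eps}\,.
  \label{eq:pole1}
\end{equation}

The measurements $V$ and $V'$ differ only for two real emissions. The integral over their common momentum scale gives $\Gamma(-4\eps)(V^{4\eps}-V'^{4\eps})=-\ln(V/V')+\mathcal O(\eps)$. After averaging over common rotations, this weight vanishes like a power when the emissions become collinear or one of them becomes soft. The only remaining pole thus arises when the rapidity of the pair tends to infinity. In this region, we define $K=k_1+k_2$, the relative azimuth $\varphi$, and
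\begin{equation}
  x=\frac{k_1^+}{K^+}\,,\quad z=\frac{k_1^-}{K^-}\,,\quad u=x(1-z)\,,\quad v=z(1-x)\,,\quad D=u+v-2\sqrt{uv}\cos\varphi\,.
\end{equation}
The double-soft currents of Ref.~\cite{Catani:1999ss}, including the symmetry factor for gluons, give the four-dimensional correlated emission rate $a_s^2C\,\frac{\diff K^+}{K^+}\frac{\diff K^-}{K^-}\diff x\diff z\frac{\diff\varphi}{2\pi}\,\mathcal W$ with
\begin{equation}
  \mathcal W=4(C_A-2T_Fn_f)\frac{(u-v)^2}{D^2}-\frac{8(C_A-T_Fn_f)}{D}+C_A\,\mathcal T\,,\qquad\mathcal T=\frac{2(2-u-v)(u+v-D)}{uvD}\,.
  \label{eq:W}
\end{equation}
In $d$ dimensions, the integral over $\varrho=K^-/K^+$ yields $\int_1^\infty\diff\varrho\,\varrho^{-1-2\eps}=1/(2\eps)$.

The ratio $V/K^+=x\rho_1+(1-x)\rho_2$ is a quadratic form in the reference direction and can be written as $4(\lambda_1\cos^2\alpha+\lambda_2\sin^2\alpha)$. Its eigenvalues satisfy $\lambda_1+\lambda_2=1$ and $\lambda_1\lambda_2=x(1-x)\sin^2\varphi$. Averaging over the orientation $\alpha$ and using $\langle\ln\rho_*\rangle=0$, we obtain
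\begin{equation}
  \Big\langle\ln\frac{V}{V'}\Big\rangle=2\ln\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big)=\ln(1+s)\,,\qquad s=2\sqrt{x(1-x)}\,|\sin\varphi|\,.
\end{equation}
The second additional pole is therefore
\begin{equation}
  -a_s^2\,C\,\frac{I}{2\eps}\,,\qquad I=\int_0^1\diff x\int_0^1\diff z\int_0^{2\pi}\frac{\diff\varphi}{2\pi}\,\mathcal W\,\ln(1+s)\,.
  \label{eq:pole2}
\end{equation}
Since $\diff a_s/\diff\ln\mu=-2\eps a_s+\dots$, a simple two-loop pole contributes four times its residue to the anomalous dimension. Eqs.~\eqref{eq:pole1} and~\eqref{eq:pole2} thus give
\begin{equation}
  \Delta=2I-8\zeta_2\beta_0\,.
  \label{eq:DeltaI}
\end{equation}

To evaluate $I$, we introduce the unit vectors
\begin{equation}
\begin{split}
  \mathbf n&=\big(2\sqrt{x(1-x)}\cos\varphi,\;2\sqrt{x(1-x)}\sin\varphi,\;1-2x\big)=(c\sin\psi,\,\pm s,\,c\cos\psi)\,,\\
  \mathbf m&=\big(2\sqrt{z(1-z)},\;0,\;1-2z\big)=(\sin\vartheta,\,0,\,\cos\vartheta)\,,
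\end{split}
\end{equation}
with $c=\sqrt{1-s^2}$. The measure becomes $\diff s\,\frac{\diff\psi}{2\pi}\,\frac12\sin\vartheta\diff\vartheta$, with $s\in[0,1]$ and $\vartheta\in[0,\pi]$. With $\delta=\psi-\vartheta$, we have
\begin{equation}
  D=\frac{1-c\cos\delta}{2}\,,\quad u-v=\frac{m_3-n_3}{2}\,,\quad u+v=\frac{1-n_3m_3}{2}\,,\quad uv=\frac{(1-n_3^2)\,m_1^2}{16}\,.
\end{equation}
The weight depends only on $s$. We thus average $\mathcal W$ over $\psi$ and $\vartheta$, denoted by a bar, using the Fourier series
\begin{equation}
  \frac{s}{1-c\cos\delta}=1+2\sum_{k\geq1}q^k\cos k\delta\,,\qquad\frac{c\sin\psi}{1-c\cos\psi}=2\sum_{k\geq1}q^k\sin k\psi\,,\qquad q^2=\frac{1-s}{1+s}\,.
  \label{eq:fourier}
\end{equation}
The first series gives the average of $1/D$ directly. Next, $(u-v)/D=\cos\vartheta+\sin\vartheta\;c\sin\delta/(1-c\cos\delta)$, and by the second series the square of the last fraction averages to $2\sum_kq^{2k}=1/s-1$. Hence
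\begin{equation}
  \overline{1/D}=\frac2s\,,\qquad\overline{(u-v)^2/D^2}=\frac13+\frac23\Big(\frac1s-1\Big)\,.
\end{equation}
For the last term in Eq.~\eqref{eq:W}, we use $u+v-D=n_1m_1/2$ and partial fractions to write
\begin{equation}
  \frac{m_1}{2}\,\mathcal T=\frac{4n_1}{1-c\cos\delta}\Big[\frac{3+m_3}{1-n_3}+\frac{3-m_3}{1+n_3}\Big]\,.
\end{equation}
The two terms are exchanged by $(\psi,\vartheta)\to(\pi-\psi,\pi-\vartheta)$ and contribute equally. Eq.~\eqref{eq:fourier} then leads to
\begin{equation}
\begin{split}
  \overline{\mathcal T}&=\frac{16}{s}\int_0^\pi\diff\vartheta\,(3+\cos\vartheta)\sum_{k\geq1}q^{2k}\sin k\vartheta=\frac8s\int_{-1}^1\diff m_3\,\frac{(3+m_3)(1-s^2)}{1+s^2-(1-s^2)\,m_3}\\
  &=-\frac{16}{s}-\frac{32\,(2-s^2)\ln s}{s\,(1-s^2)}\,.
\end{split}
\end{equation}
Collecting the three averages, we find
\begin{equation}
  \overline{\mathcal W}=-16C_A\Big(\frac4s+\frac1{1-s}-\frac1{1+s}\Big)\ln s-\frac{8\beta_0}{s}-\frac43(C_A-2T_Fn_f)\,.
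  \label{eq:Wbar}
\end{equation}
The integrals of $\ln s\,\ln(1+s)$ over $[0,1]$ with the weights $1/s$, $1/(1-s)$ and $1/(1+s)$ are $-\frac34\zeta_3$, $\zeta_3-\frac{\pi^2}{4}\ln2$ and $-\frac18\zeta_3$. Those of $\ln(1+s)$ with the weights $1/s$ and $1$ are $\frac{\pi^2}{12}$ and $2\ln2-1$. Therefore,
\begin{equation}
  I=C_A\big(30\zeta_3+4\pi^2\ln2\big)-\frac{2\pi^2}{3}\beta_0-\frac43(2\ln2-1)(C_A-2T_Fn_f)\,,
\end{equation}
and Eq.~\eqref{eq:DeltaI} becomes
\begin{equation}
  \boxed{\;\Delta=C_A\big(60\zeta_3+8\pi^2\ln2\big)-\frac{8\pi^2}{3}\beta_0-\frac83(2\ln2-1)(C_A-2T_Fn_f)\;}
  \label{eq:Delta}
\end{equation}
For five flavors, $\Delta\simeq180.8$.

\section{Analytical results}
\label{sec:results}

\subsection{Validation}

The one-loop soft function was computed without reference to the RG equations, which therefore provide a first test. The derivative of Eq.~\eqref{eq:soft} is
\begin{equation}
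  \frac{\diff\ln\tilde s}{\diff\ln\mu}=-16a_s\Big[\sum_JC_{0J}\ln\frac{\bar N\mu\,z_J}{\sqrt8\,p_T}+C_{12}\ln\frac{\bar N\mu}{8p_T}\Big]=-8a_s\sum_{i<j}C_{ij}\ln\frac{\bar N^2\mu^2s_{ij}}{Q_i^2Q_j^2}\,.
\end{equation}
The jet radius cancels, and the result agrees with Eq.~\eqref{eq:rgS} dipole by dipole. In addition, the finite part of Eq.~\eqref{eq:s12} reproduces the threshold soft function of prompt-photon production~\cite{Becher:2009th}.

Second, we test the kernel~\eqref{eq:W} and the sign and normalization of Eq.~\eqref{eq:pole2} on angularities, for which an emission contributes $(k^+)^{1-a/2}(k^-)^{a/2}$. We choose $V'$ to be the same function of the total momentum $K$. The steps of Sec.~\ref{sec:twoloop} then give the two-loop soft anomalous dimension $C(\gamma_s-2I_a)/(1-a)$ per hemisphere. Here, $I_a$ is the integral in Eq.~\eqref{eq:pole2} with the weight $\ln[x^{1-a/2}z^{a/2}+(1-x)^{1-a/2}(1-z)^{a/2}]$. Symmetrized in $x\leftrightarrow z$, this weight is $-\frac a4(u-v)\ln(u/v)+\mathcal O(a^2)$. The azimuthal average of the kernel is
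\begin{equation}
  |u-v|\,\langle\mathcal W\rangle_\varphi=4(C_A-2T_Fn_f)(u+v)-8(C_A-T_Fn_f)+4C_A\frac{2-u-v}{\max(u,v)}\,.
\end{equation}
The integrals of $|\ln(u/v)|$ over $x$ and $z$ with the weights $u+v$, $1$ and $(2-u-v)/\max(u,v)$ are $7/6$, $2$ and $4(\zeta_3+\zeta_2-1)$. We thus predict
\begin{equation}
  -2\,\frac{\diff I_a}{\diff a}\Big|_{a=0}=C_A\Big(8\zeta_3+\frac{4\pi^2}{3}-\frac{41}{3}\Big)+\frac{10}{3}T_Fn_f\simeq9.109\,C_A+3.333\,T_Fn_f\,.
\end{equation}
The five-point derivative of the values at $a=\pm0.25$ and $\pm0.5$ in Tab.~1 of Ref.~\cite{Bell:2018gce} is $9.111\,C_A+3.333\,T_Fn_f$. The two agree within the rounding of that table.

Third, the $\beta_0$ term in Eq.~\eqref{eq:DeltaI} can be checked in four dimensions. Single emissions off one leg have the density $4Ca_s(\sqrt{k^+k^-})\diff\ln k^+\diff\ln k^-$. The difference to thrust has the weight $\langle e^{-N\rho k^+}-e^{-Nk^+}\rangle$, whose integral over $\ln k^+$ vanishes and whose first moment in $\ln k^+$ is $\frac12\langle\ln^2\rho\rangle=\zeta_2$. The boundary $k^-=k^+$, the running coupling and correlated emission therefore change the exponent by
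\begin{equation}
  -4\zeta_2C\,a_s(\mu_s)-2C\,(4\zeta_2\beta_0+I)\int_{\mu_s}^{\mu_c}a_s^2\diff\ln\mu\,,
\end{equation}
where $\mu_s$ and $\mu_c$ are the soft and collinear scales. Our \MSbar{} ingredients give instead $8\zeta_2Ca_s(\mu_c)-12\zeta_2Ca_s(\mu_s)-C\Delta\int_{\mu_s}^{\mu_c}a_s^2\diff\ln\mu$. Since $a_s(\mu_c)-a_s(\mu_s)=-2\beta_0\int_{\mu_s}^{\mu_c}a_s^2\diff\ln\mu$, the two expressions agree precisely when Eq.~\eqref{eq:DeltaI} holds.

\subsection{The cross section at NNLL+NLO}

We evolve $H$ from a scale $\mu_h$ and $\tilde s$ from a scale $\mu_s$ to the scale $\mu_c$ of the beam and jet functions. By Eqs.~\eqref{eq:rgH} and~\eqref{eq:rgS}, this multiplies Eq.~\eqref{eq:fact} by $e^{\mathcal E}\bar N^{-\omega}$, where
\begin{align}
  \mathcal E&=\int_{\mu_h}^{\mu_c}\frac{\diff\mu}{\mu}\Big[-2C_T\Gamma\ln\frac{\mu}{M_h}+2\sum_i\gamma^i\Big]\nonumber\\
  &\quad+\int_{\mu_s}^{\mu_c}\frac{\diff\mu}{\mu}\Big[-2C_T\Gamma\ln\frac{\mu}{M_s}+a_s^2\big(C_T\gamma_s-(C_1+C_2)\Delta\big)\Big]\,,\\
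  \omega&=2C_T\int_{\mu_s}^{\mu_c}\frac{\diff\mu}{\mu}\,\Gamma\,.
\end{align}
The remaining powers of $\ln\bar N$ are generated by derivatives with respect to $\omega$~\cite{Becher:2006nr}. The inverse Laplace transform of $N^{-1-\omega}$ is $\tau^\omega/\Gamma(1+\omega)$, which leads to our main result,
\begin{equation}
  \boxed{\;\Sigma_c^{\text{NNLL}}(\tau)=e^{\mathcal E}\,H(\mu_h)\Big[\tilde b_0(\mu_c)\,\tilde\jmath_1(\mu_c)\,\tilde\jmath_2(\mu_c)\,\tilde s(\mu_s)\Big]_{\ln\bar N\to-\partial_\omega}\frac{\tau^\omega e^{-\gamma_E\omega}}{\Gamma(1+\omega)}\;}
  \label{eq:main}
\end{equation}
The factors are given in Eqs.~\eqref{eq:H}, \eqref{eq:jet}, \eqref{eq:soft} and~\eqref{eq:beam}, and their product is truncated at first order in $a_s$. For $\mu_h\sim M_h$, $\mu_s\sim\tau M_s$ and $\mu_c^2\sim\mu_h\mu_s$, none of them contains a large logarithm. With the three-loop cusp anomalous dimension and running coupling, Eq.~\eqref{eq:main} then determines all terms $\alpha_S^n\ln^m\tau$ with $m\geq n-1$ in the exponent.

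Setting all scales equal gives the singular part of the NLO cross section. With $L=\ln(1/\tau)$, the PDF $f_0$ of the incoming parton and the kernels $p_{ij}$ of App.~\ref{app}, it reads
\begin{align}
  \Sigma_c^{\text{sing}}&=Bf_0\Big\{1+a_s\Big[-2C_T\Big(L^2-\frac{\pi^2}{6}\Big)+G\,L+G_0\Big]\Big\}\,,\label{eq:sing}\\
  G&=4C_{01}\ln\frac{8z_2}{z_1^2}+4C_{02}\ln\frac{8z_1}{z_2^2}+4C_{12}\ln(64z_1z_2)+b_1+b_2-\frac{2}{f_0}\sum_jp_{0j}\otimes f_j\,.\nonumber
\end{align}
The constant $G_0$ is the sum of the relative one-loop coefficients of the five factors in Eq.~\eqref{eq:fact} at $\bar N=1$.

After inserting Eqs.~\eqref{eq:main} and~\eqref{eq:sing} into Eq.~\eqref{eq:Sigma}, we obtain the matched prediction
\begin{equation}
  \Sigma^{\text{NNLL+NLO}}=\Sigma^{\text{NNLL}}+\Sigma^{\text{NLO}}_{\text{direct}}+\Sigma^{\text{NLO}}_{\text{resolved}}-\Sigma^{\text{sing}}\,.
  \label{eq:match}
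\end{equation}
The NLO terms are the fixed-order output of, e.g., Ref.~\cite{Feike:2026}. Only their sum enters, so that the assignment of the splitting $\gamma\to q\bar q$ to either class is irrelevant. We identify $\mu_h$ with the scale of the NLO calculation at Born kinematics, evaluate $\Sigma^{\text{sing}}$ at this scale and choose
\begin{equation}
  \mu_s=\mu_h\min\Big(1,\,\tau\frac{M_s}{M_h}\Big)\,,\qquad\mu_c=\sqrt{\mu_h\mu_s}\,,
\end{equation}
or a smoothed version of this function for the differential distribution.

The difference $\Sigma^{\text{NNLL}}-\Sigma^{\text{sing}}$ is of relative order $\alpha_S^2$, so that Eq.~\eqref{eq:match} is NLO accurate for all $\xg$. At each Born point, this difference vanishes for $\tau\geq M_h/M_s$. Conversely, the sum of the last three terms vanishes for $\tau\to0$, so that the leading-power terms are NNLL accurate.

\subsection{Implications for HERA and the EIC}

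At $\theta^*=\pi/2$, Eq.~\eqref{eq:scales} gives $M_s=4M_h$ in both channels. For central scattering, the resummation thus acts in the region $\xg>0.75$, which coincides with the direct-enriched sample of ZEUS. It determines the shape of the distribution within this sample, while the rate at the cut itself remains that of NLO.

At leading power, this shape is independent of the photon PDFs and of their factorization scheme. The target enters only through its PDFs in the beam function, which are probed at the scale $\mu_c\propto\sqrt\tau\,p_T$. At leading twist, Eq.~\eqref{eq:main} therefore also holds for nuclei, with nuclear PDFs. This is relevant for the EIC, since Ref.~\cite{Feike:2026} found the photon PDFs to be the limiting uncertainty in electron-gold collisions.

Our derivation also shows that the peak depends on the jet definition already at LL. Suppose that the jet four-momenta are summed and $E_Te^{-\eta}$ is replaced by $E-p_z$. The second sum in Eq.~\eqref{eq:identity} is then absent, and the observable is non-global. The $N$ dependence of the jet functions and the first term in the square bracket of Eq.~\eqref{eq:sJ} drop out, so that the double logarithm in Eq.~\eqref{eq:sing} becomes $-2C_0L^2$. Its coefficient is smaller by a factor of $17/9$ for photon-gluon fusion and $17/4$ for QCD Compton scattering. Comparisons between generators and data near the peak must hence use identical recombination schemes.

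Four-momentum recombination does yield a global observable if one uses $p_Te^{-y}$ with the jet rapidity $y$. A jet of mass $m_J$ then contributes $z_Jm_J^2/(2p_T^2)$ to $\tau$, which corresponds to $\rho=1$, $Q_J^2=2p_T^2/z_J$ and $h=e^X(\cosh X-\cos Y)$. Eq.~\eqref{eq:main} holds for this definition with $\Delta=0$, without the last term in Eq.~\eqref{eq:jet}, with $X^2/2\to r^2/2$ in Eq.~\eqref{eq:F}, and with $R/8\to R/2$ and $3\pi^2\to\pi^2$ in Eq.~\eqref{eq:soft}.

These results have three limitations. The power-suppressed terms, among them the resolved contribution, are included at NLO but not resummed. Logarithms of $R$ are not resummed either, which is adequate for the radius $R=1$ used by ZEUS and in Ref.~\cite{Feike:2026}. Finally, hadronization is not included. By Eq.~\eqref{eq:taus}, it is expected to shift $\tau$ by an amount of order $\Lambda_{\text{QCD}}/p_T$ and must be added before comparing with data, in particular at the low transverse momenta of the EIC.

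\section{Conclusion}
\label{sec:conclusion}

In this paper, we derived the $\xg$ distribution in dijet photoproduction at NNLL+NLO accuracy. The starting point was an exact identity, which shows that $1-\xg$ is a global event shape for $E_T$-weighted recombination. It leads to a factorized cross section without non-global logarithms, which is the same for the $k_T$ and anti-$k_T$ algorithms through NNLL.

We computed the jet and soft functions at one loop and their two-loop anomalous dimension in closed form. The calculation was checked against the RG equations, against published two-loop results for angularities, and by a four-dimensional evaluation of the running-coupling terms.

Compared to existing NLO+PS predictions, Eq.~\eqref{eq:match} keeps the fixed-order accuracy and raises the logarithmic accuracy of the direct peak from LL to NNLL. It thus provides a reference against which showers and their matching prescriptions can be tested. A numerical evaluation including hadronization corrections remains to be performed.

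\appendix
\section{Perturbative input}
\label{app}

This appendix collects the results taken from the literature. The Born terms, including the flux factor and with parton 1 being the gluon in the second channel, are
\begin{equation}
  B_{\gamma g}=\frac{16\pi^2\alpha\alpha_Se_q^2}{\hat s}\,T_F\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big)\,,\qquad B_{\gamma q}=\frac{16\pi^2\alpha\alpha_Se_q^2}{\hat s}\,C_F\Big(z_1+\frac1{z_1}\Big)\,.
\end{equation}
The same flux factor is understood in $V_{\text{fin}}$. The jet-mass constants are~\cite{Becher:2009th}
\begin{equation}
  c_q=C_F\Big(7-\frac{2\pi^2}{3}\Big)\,,\qquad c_g=C_A\Big(\frac{67}{9}-\frac{2\pi^2}{3}\Big)-\frac{20}{9}T_Fn_f\,.
\end{equation}
In Laplace space, the beam functions of Refs.~\cite{Stewart:2010qs,Berger:2010xi} read
\begin{equation}
  \tilde b_i=f_i+a_s\Big[2C_iL_0^2\,f_i+2\sum_j\Big(L_0\,p_{ij}+p_{ij}\ln\frac{1-\xi}{\xi}+p'_{ij}\Big)\otimes f_j\Big]\,,
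  \label{eq:beam}
\end{equation}
where $(g\otimes f)(x)=\int_x^1\frac{\diff\xi}{\xi}\,g(\xi)f(x/\xi,\mu)$ and
\begin{equation}
\begin{aligned}
  p_{qq}&=C_F\frac{1+\xi^2}{(1-\xi)_+}\,, & p'_{qq}&=C_F(1-\xi)\,,\\
  p_{qg}&=T_F\big[\xi^2+(1-\xi)^2\big]\,, & p'_{qg}&=2T_F\,\xi(1-\xi)\,,\\
  p_{gq}&=C_F\frac{1+(1-\xi)^2}{\xi}\,, & p'_{gq}&=C_F\,\xi\,,\\
  p_{gg}&=2C_A\frac{(1-\xi+\xi^2)^2}{\xi\,(1-\xi)_+}\,, & p'_{gg}&=0\,.
\end{aligned}
\end{equation}
The product $\ln(1-\xi)/(1-\xi)_+$ stands for $[\ln(1-\xi)/(1-\xi)]_+$.

The anomalous dimensions are $\Gamma=4a_s+\Gamma_1a_s^2+\Gamma_2a_s^3$ and $\gamma^i=-b_ia_s+\gamma_1^ia_s^2$, with~\cite{Moch:2004pa,Becher:2009qa,Becher:2009th}
\begin{align}
  \tfrac14\Gamma_1&=C_A\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)-\frac{20}{9}T_Fn_f\,,\\
  \tfrac14\Gamma_2&=C_A^2\Big(\frac{245}{6}-\frac{134\pi^2}{27}+\frac{11\pi^4}{45}+\frac{22}{3}\zeta_3\Big)+C_AT_Fn_f\Big(-\frac{418}{27}+\frac{40\pi^2}{27}-\frac{56}{3}\zeta_3\Big)\nonumber\\
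  &\quad+C_FT_Fn_f\Big(-\frac{55}{3}+16\zeta_3\Big)-\frac{16}{27}T_F^2n_f^2\,,\\
  \gamma_1^q&=C_F^2\Big(-\frac32+2\pi^2-24\zeta_3\Big)+C_FC_A\Big(-\frac{961}{54}-\frac{11\pi^2}{6}+26\zeta_3\Big)\nonumber\\
  &\quad+C_FT_Fn_f\Big(\frac{130}{27}+\frac{2\pi^2}{3}\Big)\,,\\
  \gamma_1^g&=C_A^2\Big(-\frac{692}{27}+\frac{11\pi^2}{18}+2\zeta_3\Big)+C_AT_Fn_f\Big(\frac{256}{27}-\frac{2\pi^2}{9}\Big)+4C_FT_Fn_f\,,\\
  \gamma_s&=C_A\Big(-\frac{808}{27}+\frac{11\pi^2}{9}+28\zeta_3\Big)+T_Fn_f\Big(\frac{224}{27}-\frac{4\pi^2}{9}\Big)\,.
\end{align}

\end{document}
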